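\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Partition complexes and roots of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Heuts and Moerdijk that forgetting layers is a homotopy initial functor from the simplices of a partition complex to a category of trees. The slice over a tree is contracted in one step, using the partition defined by its root vertex. The same contraction proves the equivariant version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A$, consider the poset $\mathbf{P}(A)$ of partitions of $A$ that are neither discrete nor indiscrete, with $\pi \leq \pi'$ if $\pi'$ refines $\pi$. A simplex of the \emph{partition complex} $N\mathbf{P}(A)$ can be drawn as a tree with layers. Discarding its layers and unary vertices produces an element of the poset $\mathbf{T}^+(A)$ of rooted trees with leaves $A$ and at least one inner edge. Heuts and Moerdijk \cite[Theorem 1.1]{HM} prove the following about this construction, and use it to compare bar constructions of operads, recovering a result of Fresse \cite{fresse}.

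\begin{theorem}[Heuts--Moerdijk]
\label{thm:main}
The functor
\begin{equation*}
\varphi\colon \mathbf{\Delta}/N\mathbf{P}(A) \rightarrow \mathbf{T}^+(A)
\end{equation*}
that forgets layers is homotopy initial: the category $\varphi/T$ is weakly contractible for each $T$ in $\mathbf{T}^+(A)$. Consequently, the map of classifying spaces induced by $\varphi$ is a homotopy equivalence.
\end{theorem}

The purpose of this note is to derive the theorem from one observation. Cutting $T$ just above its root vertex gives a partition $\rho$ of $A$, and every partition occurring in an object of $\varphi/T$ refines $\rho$. Putting $\rho$ at the front of each chain of partitions therefore contracts $\varphi/T$.

The proof in \cite{HM} works from the other end of the tree. It describes $\varphi/T$ by a simplicial set generated by the linear orders on the vertices of $T$ that are compatible with the tree. It then covers this simplicial set by pieces indexed by the topmost vertices, identifies all intersections of pieces with cones on the corresponding simplicial sets for pruned trees, and glues. Bergner, Bonventre, Calle, Chan and Sarazola \cite[Section 6]{BBCCS} adapt that proof to group actions. Linear orders on vertices are also used for a related, earlier cofinality statement of Heuts \cite[proof of Proposition 4.10]{heuts}. The argument below needs no orderings of vertices, pruned trees, coverings or gluing.

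Its ingredients are familiar. The description of a tree by a family of subsets of $A$ is classical, see for instance \cite[Theorem 3.1]{feichtner}, and the contraction is of the conical kind used by Quillen \cite[Section 1]{quillen78}. The assignment $T \mapsto \rho$ is a special case of the map used by Feichtner and M\"uller \cite[Section 3]{FM} to obtain a homotopy equivalence in the other direction, from trees to partitions. Our contribution is the remark that $\rho$ is a cone point for the whole of $\varphi/T$.

Section \ref{sec:layered} and the beginning of Section \ref{sec:main} recall the definitions, after which we prove the theorem. Section \ref{sec:more} treats group actions and makes the comparison with earlier arguments more precise. The two general facts about classifying spaces that we use are stated in the appendix.

\section{Chains of partitions and layered trees}
\label{sec:layered}

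Both categories in Theorem \ref{thm:main} are empty if $|A| \leq 2$, so we assume $|A| \geq 3$. We regard a partition as the set of its blocks.

(1) An object of the category of simplices $\mathbf{\Delta}/N\mathbf{P}(A)$ is an order-preserving map $\sigma\colon [p] \rightarrow \mathbf{P}(A)$ with $p \geq 0$, that is, a chain
\begin{equation*}
\sigma = (\pi_0 \leq \cdots \leq \pi_p)
\end{equation*}
in which repetitions are allowed. A morphism from $\tau\colon [q] \rightarrow \mathbf{P}(A)$ to $\sigma$ is an order-preserving map $\alpha\colon [q] \rightarrow [p]$ with $\tau = \sigma\alpha$.

(2) To draw $\sigma$ as a \emph{layered tree}, let $\pi_{-1} = \{A\}$ and let $\pi_{p+1}$ be the discrete partition. Take an edge $(i,B)$ for each $-1 \leq i \leq p+1$ and each $B \in \pi_i$. The root is $(-1,A)$ and the leaf labelled $a$ is $(p+1,\{a\})$. For $i \leq p$, the vertex at the top of $(i,B)$ has as its incoming edges the $(i+1,B')$ with $B' \subseteq B$. Thus the set of leaves above the edge $(i,B)$ is $B$.

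\section{Trees as families of sets and the main theorem}
\label{sec:main}

The elements of $\mathbf{T}^+(A)$ are the finite rooted trees with leaves labelled bijectively by $A$, with at least two incoming edges at each vertex and with at least one inner edge, taken up to label-preserving isomorphism. The root and the leaves count as edges, and the remaining edges are the inner ones. We have $S \leq T$ if contracting some inner edges of $T$ gives $S$.

Say that an edge $e$ lies \emph{above} an edge $f$ if the path from $e$ to the root contains $f$, allowing $e = f$. Assign to each edge of $T$ the nonempty set of leaves above it, and write $E(T)$ for the resulting family of subsets of $A$. Along a path towards the root these sets increase strictly, since each vertex has at least two inputs. If neither of two edges lies above the other, their sets are disjoint. So we may identify the edges of $T$ with the members of $E(T)$, and `above' then means `contained in'. In particular, $E(T)$ determines $T$. Contracting an inner edge removes it from $E(T)$ and does not affect the other members, whence
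\begin{equation}
\label{eq:order}
S \leq T \quad \Longleftrightarrow \quad E(S) \subseteq E(T).
\end{equation}
(For the implication from right to left, contract the edges in $E(T) - E(S)$. These are inner, because $E(S)$ contains $A$ and the singletons.)

By definition, $\varphi(\sigma)$ is obtained from the layered tree of $\sigma$ by forgetting the layers and erasing each unary vertex. The two edges at such a vertex have the same leaves above them, so
\begin{equation}
\label{eq:phi}
E(\varphi(\sigma)) = \{A\} \cup \pi_0 \cup \cdots \cup \pi_p \cup \bigl\{\{a\} : a \in A\bigr\}.
\end{equation}
Any block of $\pi_0$ with more than one element is an inner edge, so $\varphi(\sigma)$ does lie in $\mathbf{T}^+(A)$. The two formulas also show that $\varphi$ is a functor.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be in $\mathbf{T}^+(A)$. By \eqref{eq:order} and \eqref{eq:phi}, the slice $\varphi/T$ is the full subcategory of $\mathbf{\Delta}/N\mathbf{P}(A)$ on the chains in the poset
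\begin{equation*}
\mathbf{P}_T = \{\pi \in \mathbf{P}(A) : \text{every block of } \pi \text{ is an edge of } T\}.
\end{equation*}
The incoming edges of the root vertex of $T$ form a partition $\rho$ of $A$. It has at least two blocks, and it is not discrete because $T$ has an inner edge. Hence $\rho \in \mathbf{P}_T$. A block of any $\pi \in \mathbf{P}_T$ is an edge other than the root, so it lies above an incoming edge of the root vertex. This says that $\rho \leq \pi$.

We can therefore define a functor $c\colon \varphi/T \rightarrow \varphi/T$ by
\begin{equation*}
c(\pi_0 \leq \cdots \leq \pi_p) = (\rho \leq \pi_0 \leq \cdots \leq \pi_p),
\end{equation*}
and on morphisms by $c(\alpha)(0) = 0$ and $c(\alpha)(i+1) = \alpha(i)+1$. The face inclusions
\begin{equation*}
(\pi_0 \leq \cdots \leq \pi_p) \xrightarrow{\ i \,\mapsto\, i+1\ } (\rho \leq \pi_0 \leq \cdots \leq \pi_p) \xleftarrow{\ 0 \,\mapsto\, 0\ } (\rho)
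\end{equation*}
are natural transformations to $c$ from the identity functor and from the constant functor with value $(\rho)$. Natural transformations induce homotopies, so the classifying space of $\varphi/T$ is contractible. The last assertion of the theorem follows by Quillen's Theorem A.
\end{proof}

\begin{example}
\label{ex:five}
Here is the tree $T$ with leaves $1, \ldots, 5$ and inner edges $\{1,2,3\}$, $\{1,2\}$ and $\{4,5\}$, next to its poset $\mathbf{P}_T$.
\[
\begin{tikzpicture}[dot/.style={fill, circle, minimum size=.1cm, inner sep=0pt}]
\draw (0,-.3) -- (0,.4);
\draw (0,.4) -- (-.7,1.2) -- (-1.3,1.9) -- (-1.7,2.6) node[above]{$1$};
\draw (-1.3,1.9) -- (-.9,2.6) node[above]{$2$};
\draw (-.7,1.2) -- (-.2,2.6) node[above]{$3$};
\draw (0,.4) -- (.8,1.2) -- (.5,2.6) node[above]{$4$};
\draw (.8,1.2) -- (1.3,2.6) node[above]{$5$};
\node[dot] at (0,.4) {};
\node[dot] at (-.7,1.2) {};
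\node[dot] at (-1.3,1.9) {};
\node[dot] at (.8,1.2) {};
\draw[dashed] (-1.3,.8) node[left]{$\rho$} -- (1.3,.8);

\node (r) at (5.8,0) {$\rho = (123)(45)$};
\node (s) at (4.2,1.3) {$(12)(3)(45)$};
\node (t) at (7.4,1.3) {$(123)(4)(5)$};
\node (u) at (4.2,2.6) {$(1)(2)(3)(45)$};
\node (v) at (7.4,2.6) {$(12)(3)(4)(5)$};
\draw[->] (r) -- (s);
\draw[->] (r) -- (t);
\draw[->] (s) -- (u);
\draw[->] (s) -- (v);
\draw[->] (t) -- (v);
\end{tikzpicture}
\]
The nerve of $\mathbf{P}_T$ consists of three triangles, all having $\rho$ as their first vertex.
\end{example}

\section{More on the contraction}
\label{sec:more}

We end with three remarks, none of which is needed for the proof above.

(1) Suppose that a finite group $G$ acts on $A$, and let $G_T$ be the stabilizer of a tree $T$. The partition $\rho$ consists of the maximal members of $E(T) - \{A\}$, so it is fixed by $G_T$. The functor $c$ and the two natural transformations thus commute with the action of $G_T$, and the classifying space of $\varphi/T$ is $G_T$-equivariantly contractible. In particular, $(\varphi/T)^H$ is weakly contractible for every subgroup $H$ of $G_T$. This recovers the equivariant form of the theorem \cite[Theorem 6.1]{BBCCS}, which is stated there with the opposite convention for arrows.

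(2) The simplicial set called $L(T)$ in \cite[Section 3]{HM} is the nerve of $\mathbf{P}_T$. The maximal elements of $\mathbf{P}_T$ correspond to the vertices $v$ of $T$ whose inputs are all leaves: these inputs form one block and the other blocks are singletons. The piece $L^v(T)$ of the covering used there is the nerve of the set of elements less than or equal to this maximal element. There can be several maximal elements, as in Example \ref{ex:five}, which is why coning towards the leaves leads to a covering. Coning towards the root does not, since $\mathbf{P}_T$ always has a least element.

(3) More is known about the geometry of the partition complex. Robinson \cite[Proposition 2.7]{robinson} shows that it is homeomorphic to the simplicial complex with face poset $\mathbf{T}^+(A)$. By work of Ardila and Klivans \cite{AK} and of Feichtner \cite{feichtner}, it is a subdivision of that complex. Formula \eqref{eq:phi} appears in \cite[Section 4]{feichtner} as the description of the simplex supporting a maximal chain. From this point of view $N\mathbf{P}_T$ triangulates the closed simplex indexed by $T$. This also explains its contractibility, but requires first constructing the subdivision and identifying the supporting simplices.

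\section*{Appendix}

We record the two standard facts used in Section \ref{sec:main}. For a small category $\mathbf{C}$, write $B\mathbf{C}$ for the geometric realization of its nerve. One calls $\mathbf{C}$ \emph{weakly contractible} if $B\mathbf{C}$ is contractible.

(a) A natural transformation between functors $F, F'\colon \mathbf{D} \rightarrow \mathbf{C}$ is the same as a functor $\mathbf{D} \times [1] \rightarrow \mathbf{C}$ restricting to $F$ and $F'$ at the two ends. It therefore induces a homotopy from $BF$ to $BF'$ \cite[Section 1]{quillen73}. This is all the homotopy theory needed to show that $\varphi$ is homotopy initial.

(b) Quillen's Theorem A \cite[Section 1]{quillen73}: if $F\colon \mathbf{D} \rightarrow \mathbf{C}$ is a functor between small categories and, for every object $x$ of $\mathbf{C}$, the category $F/x$ of pairs $(d, F(d) \rightarrow x)$ is weakly contractible, then $BF$ is a homotopy equivalence. We use this only to deduce the last sentence of Theorem \ref{thm:main}, as is done in \cite{HM}.

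\begin{thebibliography}{99}

\bibitem{AK}
F.~Ardila and C.~J. Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

\bibitem{BBCCS}
J.~E. Bergner, P.~Bonventre, M.~E. Calle, D.~Chan and M.~Sarazola, \emph{Equivariant trees and partition complexes}, arXiv:2302.08949.

\bibitem{feichtner}
E.~M. Feichtner, \emph{Complexes of trees and nested set complexes}, Pacific J. Math. \textbf{227} (2006), 271--286. Numbering as in arXiv:math/0409235.

\bibitem{FM}
E.~M. Feichtner and I.~M\"uller, \emph{On the topology of nested set complexes}, Proc. Amer. Math. Soc. \textbf{133} (2005), 999--1006. Numbering as in arXiv:math/0311430.

\bibitem{fresse}
B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. \textbf{346} (2004), 115--215.

\bibitem{heuts}
G.~Heuts, \emph{Goodwillie approximations to higher categories}, arXiv:1510.03304.

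\bibitem{HM}
G.~Heuts and I.~Moerdijk, \emph{Partition complexes and trees}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2723--2732. Our references and comparisons are to the version arXiv:2112.08043.

\bibitem{quillen73}
D.~Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem{quillen78}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{robinson}
A.~Robinson, \emph{Partition complexes, duality and integral tree representations}, Algebr. Geom. Topol. \textbf{4} (2004), 943--960.

\end{thebibliography}

\end{document}
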